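\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{The specific heat of amorphous solids beyond the harmonic approximation from classical velocity correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how accurately the quantum specific heat of an anharmonic solid, such as amorphous silica, can be obtained from a classical molecular dynamics run. The existing recipes insert the spectrum $g(\omega)$ of the velocity autocorrelation function into harmonic formulas. We prove that no recipe based on $g(\omega)$ and the classical free energy, even if both are known at all temperatures, can be correct in general at the leading order in the anharmonicity, or at order $\hbar^4$. The missing information is contained in a two-frequency spectrum $\Gamma(\omega,\omega')$, a covariance of velocity products which can be recorded in the same run. With it we obtain a closed formula for the free energy, and hence for the specific heat. This formula contains the complete leading cubic and quartic contributions at all temperatures, and it is exact through order $\hbar^4$ for anharmonicity of any strength. It requires no force constants, normal modes or path integrals. The results are analytical, and no simulation is reported.
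\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

The specific heat of a harmonic solid is fixed by its density of states (DOS). In a classical simulation an effective DOS, $g(\omega)$, is available as the spectrum of the velocity autocorrelation function. Horbach, Kob and Binder \cite{hkb} determined it for the BKS model of silica \cite{bks} and evaluated
\begin{equation}
C_H=\int_0^\infty g(\omega)\,c(\omega)\,d\omega ,\qquad
c=\frac{u^2}{\sinh^2u},\qquad u=\frac{\beta\hbar\omega}{2}.
\label{CH}
\end{equation}
(We write $\theta=k_BT=1/\beta$ and give specific heats, always at constant volume, in units of $k_B$.) Between 200~K and the glass transition at 1450~K their result lies within 0.05~J/gK of the measured values.

Equation (\ref{CH}) misses the anharmonic specific heat even in the classical limit. This defect is removed if the DOS is used only to correct the simulated classical value $C_{\rm cl}$,
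\begin{equation}
C_B=C_{\rm cl}+\int_0^\infty g(\omega)\,[c(\omega)-1]\,d\omega .
\label{CB}
\end{equation}
This form goes back to Berens {\it et al.} \cite{berens}, whose approach also underlies the two-phase model of liquids \cite{lin}. Gao {\it et al.} \cite{gao} developed it as an improvement of Ref.~\cite{hkb}, and it remains the standard in current work \cite{ramji,chan}. Gao {\it et al.} point out that it does not capture quantum anharmonic effects, for which they saw no alternative to path integrals.

Such effects can be calculated exactly with path integrals \cite{kapil}. They can also be approximated with effective potentials \cite{effpot}, corrected self-consistent phonons \cite{yue}, perturbation theory with fitted force constants \cite{hellman}, or colored-noise thermostats \cite{qtb}. Each of these routes requires either a different simulation or explicit anharmonic force constants.

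To our knowledge it has remained open whether the velocity correlations of the ordinary classical run can supply the quantum anharmonic specific heat. Here we show that $g(\omega)$ cannot, and that one further correlation function can. Let $\lambda^2$ be the order at which cubic and quartic anharmonicities first contribute. The errors of Eqs.~(\ref{CH}) and (\ref{CB}) begin at the orders $\lambda^2\hbar^0$ and $\lambda^2\hbar^2$. No formula built from $g$ can postpone the error beyond $\lambda^2\hbar^4$. The error of our formula begins at $\lambda^4\hbar^6$ at the earliest.

Several known ideas enter the derivation. These are the integration of the kinetic energy over $\hbar$ or the mass \cite{morales}, the lowest-order phonon self-energy \cite{maradudin}, Wigner's expansion \cite{wigner}, and the observation that the classical and quantum one-loop self-energies differ only in the occupation numbers \cite{aarts}. The new step is an equilibrium covariance which carries out this change of occupation numbers without any knowledge of the modes.

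In Sec.~\ref{method} we specify the systems and the quantities to be recorded. Section~\ref{results} contains the formula, its derivation and the proof that $g$ is not sufficient. We conclude in Sec.~\ref{concl}.

\section{Model and Details of the Method}
\label{method}

We consider distinguishable particles with $n$ mass-weighted coordinates $x$, velocities $v$, and energy $E=v^2/2+V(x)$. The center of mass is removed. The potential is smooth and confining, with Hessian $\mathsf H(x)$. For a glass this means that we stay in one basin and neglect relaxation. Averages $\langle\cdot\rangle$, variances and covariances without a subscript are classical and canonical. $F$ and $C$ are the exact quantum free energy and specific heat.

We sample the canonical ensemble by Newtonian segments, between which all velocities are drawn anew from the Maxwell distribution \cite{andersen}. Let $t=0$ be the time of such a draw, $w$ the velocity just before it, and $v=v(0)$ the velocity just after it. Then $x$, $v$ and $w$ are independent. The time derivatives of the outgoing and the incoming velocity at $t=0$ satisfy
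\begin{equation}
\dot v=-\nabla V(x),\qquad \ddot w=-\mathsf H(x)\,w .
\label{derivs}
\end{equation}
They can be read off the trajectory, so that $\mathsf H$ is never calculated.

By stationarity and time reversal the velocity correlation matrix is symmetric and even in $t$. We write it as
\begin{equation}
\beta\langle v(t)\,v(0)^T\rangle=\int_0^\infty \mathsf g(\omega)\cos\omega t\,d\omega .
\end{equation}
The trace $g=\Tr\mathsf g$ is the effective DOS of Ref.~\cite{hkb}, normalized here to $n$. At each draw we form
\begin{equation}
e(\omega')=\frac12\,v\cdot\mathsf g(\omega')v
+\frac{1}{2\omega'^2}\left[\dot v\cdot\mathsf g(\omega')\dot v+2\,w\cdot\mathsf g(\omega')\ddot w\right].
\label{e}
\end{equation}
In a harmonic solid the first two terms are the energy stored at the frequency $\omega'$. The role of the third term will become clear below. The two-frequency spectrum $\Gamma$ is defined by
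\begin{align}
\gamma(t,\omega')&=\beta^3\Cov\!\left[v(t)\cdot v(0),\,e(\omega')\right]
-\beta^2\langle v(t)\cdot\mathsf g(\omega')v(0)\rangle \nonumber\\
&=\int_0^\infty\Gamma(\omega,\omega')\cos\omega t\,d\omega .
\label{Gamma}
\end{align}

We will integrate these spectra against the difference between the quantum and the classical energy of an oscillator,
\begin{equation}
q(\omega)=\varepsilon(\omega)-\theta=2\theta\sum_{m\ge1}\frac{\omega^2}{\omega^2+s_m^2},
\qquad \varepsilon(\omega)=\frac{\hbar\omega}{2}\coth u,
\label{q}
\end{equation}
where $s_m=2\pi m\theta/\hbar$. Let $f(t)=\int_0^\infty\tilde f(\omega)\cos\omega t\,d\omega$, and let $\hat f(s)$ be its Laplace transform. The series in Eq.~(\ref{q}) gives
\begin{align}
\int\tilde f\,q\,d\omega&=2\theta\sum_{m\ge1}\left[f(0)-s_m\hat f(s_m)\right]
=\frac{\pi\theta^2}{\hbar}\int_0^\infty\frac{f(0)-f(t)}{\sinh^2(\pi\theta t/\hbar)}\,dt ,
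\label{time1}\\
\int\tilde f\,\frac{q}{\omega^2}\,d\omega&=-\frac{\hbar}{\pi}\int_0^\infty
\ln\!\left(1-e^{-2\pi\theta t/\hbar}\right)f(t)\,dt .
\label{time2}
\end{align}
All frequency integrals below are to be read as such time integrals, or as their temperature derivatives. The kernels decay on the scale $\hbar/2\pi\theta$, which is 6~fs at 200~K. Hence short segments suffice and no spectrum has to be resolved.

To count orders of anharmonicity we put the minimum at $x=0$, with $V(0)=0$, and replace $V$ by
\begin{equation}
\lambda^{-2}V(\lambda x)=\frac12\sum_i\omega_i^2x_i^2
+\frac{\lambda}{6}\sum_{ijk}V_{ijk}x_ix_jx_k
+\frac{\lambda^2}{24}\sum_{ijkl}V_{ijkl}x_ix_jx_kx_l+\dots
\end{equation}
The normal modes serve only for the derivation. The frequencies $\omega_i>0$ are arbitrary and may be degenerate or resonant. Since $\lambda\to-\lambda$ is undone by $(x,v,w)\to-(x,v,w)$, the free energies and spectra are even in $\lambda$. As usual, the expansions in $\lambda$ and $\hbar$ are asymptotic, and a statement such as $F^*-F=O(\lambda^4)$ means that all lower coefficients agree.

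\section{Results}
\label{results}

Our main result is the formula
\begin{equation}
F^*=F_{\rm cl}+\int g(\omega)\,\varphi(\omega)\,d\omega
+\iint\Gamma(\omega,\omega')\,\Lambda(\omega,\omega')\,d\omega\,d\omega' ,
\label{main}
\end{equation}
with the universal kernels
\begin{equation}
\varphi(\omega)=\int_0^1q(a\omega)\frac{da}{a}=\theta\ln\frac{\sinh u}{u},\qquad
\Lambda(\omega,\omega')=\int_0^1q(a\omega)\,q(a\omega')\frac{da}{a}.
\end{equation}
The first two terms are the free energy of Ref.~\cite{berens}, and the third is new. The specific heat is $C^*=-\theta\,\partial_\theta^2F^*$, where the derivative also acts on $g$ and $\Gamma$. Only $C_{\rm cl}$, and not $F_{\rm cl}$ itself, is needed for this. We will show the following.

\medskip
\noindent{\bf (A)} {\it At every temperature and for every $\hbar$, $F^*-F$ and $C^*-C$ are $O(\lambda^4)$.}

\noindent{\bf (B)} {\it For anharmonicity of any strength, $F^*-F$ and $C^*-C$ are $O(\hbar^6)$.}

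\noindent{\bf (C)} {\it No formula that uses only the thermodynamic limits of $g/n$ and $F_{\rm cl}/n$, at any set of temperatures, gives the specific heat of all systems correctly at order $\lambda^2$ or at order $\hbar^4$.}
\medskip

Statements (A) and (B) hold for every $n$. It suffices to derive them for the free energy, since the coefficients of both expansions then agree as functions of $\theta$.

We begin by writing $F$ in terms of a response function. Define
\begin{equation}
J_{il}(t)=\frac{\rm i}{\hbar}[x_i(t),x_l(0)]\ \ \text{(quantum)},\qquad
J_{il}(t)=\frac{\partial x_i(t)}{\partial v_l(0)}\ \ \text{(classical)}.
\end{equation}
In both cases $J(0)=0$ and $\dot J(0)=1$. For any ensemble, let $\rho(t)$ be the average of $\Tr\dot J(t)$.

Consider the quantum Gibbs state, which we label by $Q$, with level populations $p_\mu$ and Bohr frequencies $\omega_{\nu\mu}$. Summing over the pairs with $\omega_{\nu\mu}>0$, we have
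\begin{align}
\rho_Q(t)&=\frac2\hbar\sum(p_\mu-p_\nu)\,\omega_{\nu\mu}|x_{\mu\nu}|^2\cos\omega_{\nu\mu}t ,\nonumber\\
\langle v^2\rangle_Q&=\sum(p_\mu+p_\nu)\,\omega_{\nu\mu}^2|x_{\mu\nu}|^2 .
\end{align}
The ratio of corresponding weights is $\varepsilon(\omega_{\nu\mu})$, and $\rho_Q(0)=n$. Thus $\langle v^2\rangle_Q=n\theta+\int\tilde\rho_Q\,q\,d\omega$. Furthermore $\hbar\,\partial_\hbar F=\langle v^2\rangle_Q$ and $\hbar\,\partial_\hbar F_{\rm cl}=n\theta$, and $F-F_{\rm cl}$ vanishes for $\hbar\to0$. Integration gives the exact relation
\begin{equation}
F-F_{\rm cl}=\int_0^1\frac{da}{a}\int\tilde\rho_Q(\omega;a\hbar)\,q(a\omega)\,d\omega ,
\label{exact}
\end{equation}
in which $\tilde\rho_Q$ is evaluated with $a\hbar$ in place of $\hbar$.

Next we show that Eq.~(\ref{main}) has the same form. Let $\mathsf A=\int\mathsf g\,q\,d\omega$ and $\mathsf D=\int\mathsf g\,q\,\omega^{-2}d\omega$. The outgoing trajectory is independent of $w$, so that in Eq.~(\ref{Gamma}) we may average $e$ over $w$ first. By Eq.~(\ref{derivs}), $\int e\,q\,d\omega'$ then becomes
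\begin{equation}
B=\tfrac12\,v\cdot\mathsf Av+\tfrac12\,\nabla V\cdot\mathsf D\nabla V-\theta\Tr(\mathsf D\mathsf H).
\label{B}
\end{equation}
(The part that depends on $x$ is the linearized form of the Feynman--Hibbs smearing \cite{fh}, with covariance $\mathsf D$.) We introduce an auxiliary classical ensemble by
\begin{equation}
\langle X\rangle_*=\langle X\rangle+\beta^2\Cov(X,B).
\label{star}
\end{equation}
Its weight is normalized. It need not be positive, since we will use only the linearity of the average.

Apply the Gaussian identity $\langle v_iX\rangle=\theta\langle\partial X/\partial v_i\rangle$ to $X=v_i(t)$ and to $X=v_i(t)(B-\langle B\rangle)$, and sum over $i$. This gives
\begin{align}
\langle\Tr\dot J(t)\rangle&=\beta\langle v(t)\cdot v(0)\rangle,\nonumber\\
\Cov[\Tr\dot J(t),B]&=\beta\Cov[v(t)\cdot v(0),B]-\langle v(t)\cdot\mathsf Av(0)\rangle .
\label{stein}
\end{align}
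Comparison with Eq.~(\ref{Gamma}) shows that
\begin{equation}
\tilde\rho_*(\omega)=g(\omega)+\int\Gamma(\omega,\omega')\,q(\omega')\,d\omega' .
\label{rhostar}
\end{equation}
Hence Eq.~(\ref{main}) is precisely Eq.~(\ref{exact}) with $\rho_*$ in place of $\rho_Q$, and it remains to compare these two functions.

For statement (A) we use two properties that the ensembles $Q$ and $*$ share. Let $\circ$ denote the symmetrized product.

\medskip
\noindent(i) For all $\lambda$, the averages of $v$ and of $\nabla V$ vanish.

\noindent(ii) For $\lambda=0$, the averages of $v_jv_k$ and of $\omega_j\omega_kx_jx_k$ equal $\varepsilon_j\delta_{jk}$, with $\varepsilon_j=\varepsilon(\omega_j)$, and those of $x_j\circ v_k$ vanish.
\medskip

For $Q$, (i) follows from stationarity and (ii) is the harmonic result. For $*$, the mean velocity vanishes because $B$ is even in $v$. The identity $\langle X\,\partial_jV\rangle=\theta\langle\partial_jX\rangle$, used twice, gives
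\begin{equation}
\langle\nabla V\rangle_*=\beta\langle\nabla B\rangle
=\beta\left\langle\mathsf H\mathsf D\nabla V-\theta\nabla\Tr(\mathsf D\mathsf H)\right\rangle=0 .
\end{equation}
This cancellation is the purpose of the last term in Eq.~(\ref{e}). For $\lambda=0$ the matrices $\mathsf A$ and $\mathsf D$ are diagonal, and
\[
B=\tfrac12\sum_jq(\omega_j)(v_j^2+\omega_j^2x_j^2)+\text{const}.
\]
Since $\Var(v_j^2)=\Var(\omega_j^2x_j^2)=2\theta^2$, Eq.~(\ref{star}) raises both diagonal moments from $\theta$ to $\theta+q(\omega_j)=\varepsilon_j$. The other second moments remain zero by symmetry. This proves (ii).

We now show that (i) and (ii) determine $\rho$ through order $\lambda^2$. The calculation applies to operators and to classical variables alike, and an overbar denotes the average in either ensemble. From (ii) and the harmonic equations of motion,
\begin{equation}
\overline{x_j(t)\circ x_k(t')}=\delta_{jk}\frac{\varepsilon_j}{\omega_j^2}\cos\omega_j(t-t')+O(\lambda).
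\label{xx}
\end{equation}
The averaged equation of motion for $x_k$ is therefore, to order $\lambda$, that of an oscillator under a constant force. By (i) it starts with zero velocity and zero acceleration, so that it stays at rest:
\begin{equation}
\overline{x_k(t)}=-\frac{\lambda}{2\omega_k^2}\sum_jV_{jjk}\frac{\varepsilon_j}{\omega_j^2}+O(\lambda^2).
\label{mean}
\end{equation}
Commuting the equation of motion with $x_l(0)$, or differentiating it with respect to $v_l(0)$, we get
\begin{equation}
\ddot J_{il}+\omega_i^2J_{il}=-\lambda\sum_{jk}V_{ijk}\,x_j\circ J_{kl}
-\frac{\lambda^2}{2}\sum_{jk}V_{ijkl}\,x_jx_k\,R_l+O(\lambda^3),
\label{Jeq}
\end{equation}
where $R_l(t)=\sin(\omega_lt)/\omega_l$. In the last term we have inserted the zeroth-order solution $\delta_{il}R_l$, which is a number also in the quantum case. One iteration yields
\begin{equation}
J_{kl}(t)=\delta_{kl}R_l(t)-\lambda\sum_jV_{jkl}\int_0^tR_k(t-t')\,x_j(t')\,R_l(t')\,dt'+O(\lambda^2).
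\end{equation}
When this is substituted on the right of Eq.~(\ref{Jeq}), only the averages (\ref{xx}) and (\ref{mean}) occur. We set $l=i$, take the Laplace transform and sum over $i$. With $G_i=1/(s^2+\omega_i^2)$ the result is
\begin{align}
\hat\rho(s)&=s\sum_i\left[G_i-G_i^2\,\Sigma_i(s)\right]+O(\lambda^4),
\label{rho}\\
\Sigma_i(s)&=\lambda^2\sum_j\frac{\varepsilon_j}{\omega_j^2}
\left[\frac{V_{iijj}}{2}-\sum_k\frac{V_{iik}V_{jjk}}{2\omega_k^2}-\sum_kV_{ijk}^2\,b_{jk}(s)\right].
\label{Sigma}
\end{align}
Here $b_{jk}(s)$ is the Laplace transform of $R_k(t)\cos\omega_jt$, and the term of order $\lambda^3$ is absent because $\rho$ is even in $\lambda$. Equation (\ref{Sigma}) is the familiar self-energy \cite{maradudin}. In Eq.~(\ref{time1}) it is needed only at $s=s_m>0$, where resonances cause no singularity.

Since Eq.~(\ref{rho}) holds for both ensembles, $\rho_*-\rho_Q=O(\lambda^4)$ for every value of Planck's constant. Insertion into Eq.~(\ref{exact}) proves (A). As a by-product, Eq.~(\ref{rhostar}) is the quantum spectrum through order $\lambda^2$.

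For statement (B) we keep $\lambda$ fixed. The expansion $q=\beta\hbar^2\omega^2/12-\beta^3\hbar^4\omega^4/720+\dots$ gives, for either ensemble,
\begin{equation}
\int\tilde\rho\,q\,d\omega=-\frac{\beta\hbar^2}{12}\rho''(0)-\frac{\beta^3\hbar^4}{720}\rho''''(0)+O(\hbar^6).
\label{moments}
\end{equation}
In both ensembles $\rho''''(0)$ equals its classical value up to $O(\hbar^2)$. For $Q$ this follows from Wigner's expansion, and for $*$ from $B=O(\hbar^2)$. Thus the second terms agree to the required order.

In the first term, the third time derivative of $J$ at $t=0$ is $-\mathsf H$ in both theories, so that $-\rho''(0)$ is exactly the average of $\nabla^2V$. For a function $X$ of the positions, Wigner's result \cite{wigner} is
\begin{equation}
\langle X\rangle_Q=\langle X\rangle+\frac{\beta^3\hbar^2}{24}
\Cov\!\left(X,\,|\nabla V|^2-2\theta\nabla^2V\right)+O(\hbar^4).
\label{wig}
\end{equation}
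On the other hand, $\int\mathsf g\,d\omega$ is the unit matrix, whence $\mathsf D=\beta\hbar^2/12+O(\hbar^4)$. The first term of Eq.~(\ref{B}) is uncorrelated with $X$. Hence Eq.~(\ref{star}) gives exactly the right-hand side of Eq.~(\ref{wig}) for $\langle X\rangle_*$. The first terms of Eq.~(\ref{moments}) therefore agree as well, and (B) follows.

The same expansion shows what the earlier formulas leave out. Two integrations by parts give $\Cov(X,|\nabla V|^2)=\theta\Cov(X,\nabla^2V)+\theta^2\langle\nabla^2X\rangle$, and thus
\begin{equation}
\iint\Gamma\Lambda\,d\omega\,d\omega'=\frac{\beta^2\hbar^4}{1152}
\left[\langle\nabla^2\nabla^2V\rangle-\beta\Var(\nabla^2V)\right]+O(\hbar^6).
\end{equation}
This is the error of the first two terms of Eq.~(\ref{main}). Equation (\ref{CB}) ignores in addition the temperature dependence of $g$. With $m_2(\theta)=\langle\nabla^2V\rangle$ we have $F=F_{\rm cl}+\beta\hbar^2m_2/24+O(\hbar^4)$, so that
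\begin{equation}
C-C_B=\frac{\beta^2\hbar^2}{12}\left(\theta\,\partial_\theta m_2-\tfrac12\theta^2\partial_\theta^2m_2\right)+O(\hbar^4).
\end{equation}

If accuracy through $\lambda^2$ is sufficient, one run at a single temperature $\theta_0$ gives the whole curve $C(\theta)$. To see this, note that Eq.~(\ref{rho}) is affine in the $\varepsilon_j$, with coefficients that do not depend on the temperature. It holds for the plain classical ensemble, with $\varepsilon_j=\theta$, so that $g$ is affine in $\theta$. It also holds for the ensemble (\ref{star}) at $\theta_0$ when $q$ is taken at another temperature, with $\varepsilon_j=\theta_0+q(\omega_j)$. Hence $\int\Gamma q\,d\omega'$ does not depend on $\theta_0$ at this order. Finally, the $\lambda^2$ term of $F_{\rm cl}$ is proportional to $\theta^2$.

We can now differentiate Eq.~(\ref{main}) explicitly. With $-\theta\,\partial_\theta^2\varphi=c-1$ and $\int g\,d\omega=n$ we find
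\begin{align}
C(\theta)={}&\int\left[g+(\theta-\theta_0)g'\right]c\,d\omega
+\frac{\theta}{\theta_0}\,(C_{\rm cl}-n)\nonumber\\
&+2\theta\int g'\sigma\,d\omega
-\theta\iint\Gamma\,\partial_\theta^2\Lambda\,d\omega\,d\omega'+O(\lambda^4),
\label{single}
\end{align}
where $\sigma=-\partial_\theta\varphi=u\coth u-1-\ln(\sinh u/u)$. The kernels $c$, $\sigma$ and $\Lambda$ are taken at $\theta$. The quantities $g$, $\Gamma$, $C_{\rm cl}=\beta^2\Var(E)$ and $g'=\partial_\theta g$ are measured at $\theta_0$. The last of these is the spectrum of $\beta^3\Cov[v(t)\cdot v(0),E]-\beta^2\langle v(t)\cdot v(0)\rangle$. For $\theta=\theta_0$ the first term of Eq.~(\ref{single}) is Eq.~(\ref{CH}), and the first two terms are Eq.~(\ref{CB}).

We turn to statement (C). Take two groups of $M$ coordinates, $y$ and $z$, with frequencies $\omega_1\ne\omega_2$, and let
\begin{equation}
V=\tfrac12\left(\omega_1^2|y|^2+\omega_2^2|z|^2\right)+\frac{\kappa}{M}W^2,\qquad
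W=\omega_1^2|y|^2-\omega_2^2|z|^2 .
\end{equation}
Here $n=2M$, and $\kappa\ge0$ plays the role of $\lambda^2$. A subscript 0 refers to $\kappa=0$.

Classically $\langle W\rangle_0=0$ and $\langle W^2\rangle_0=4M\theta^2$. By Jensen's inequality
\begin{equation}
e^{-4\kappa\theta}\le\langle e^{-\beta\kappa W^2/M}\rangle_0\le1 .
\end{equation}
Thus the limit of $F_{\rm cl}/n$ is independent of $\kappa$. Moreover, the average of any nonnegative quantity is at most $e^{4\kappa\theta}$ times its value at $\kappa=0$.

The anharmonic force is $-(4\kappa W/M)(\omega_1^2y,-\omega_2^2z)$. Its mean square is $O(1)$, because $\langle W^2(|y|^2+|z|^2)\rangle_0=O(M^2)$, and by stationarity this holds at all times. By variation of constants, $v(t)$ then differs from the harmonic evolution of the same initial data by $O(t)$ in root mean square. The Cauchy--Schwarz inequality gives
\begin{equation}
\frac\beta n\langle v(t)\cdot v(0)\rangle=\tfrac12(\cos\omega_1t+\cos\omega_2t)+O(t/\sqrt M).
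\end{equation}
Hence the limit of $g/n$ is also independent of $\kappa$, at every temperature.

In the quantum case the average of $W$ at $\kappa=0$ is $M\Delta$, with $\Delta=\varepsilon(\omega_1)-\varepsilon(\omega_2)$. We bound $F$ from both sides, as in the method of approximating Hamiltonians \cite{bogolubov}. The Gibbs--Bogoliubov inequality gives $F-F_0\le\kappa M\Delta^2+O(1)$. For the lower bound we use $W^2/M\ge2\Delta W-M\Delta^2$. For $4\kappa|\Delta|<1$ this leaves a harmonic system with the squared frequencies $\omega_1^2(1+4\kappa\Delta)$ and $\omega_2^2(1-4\kappa\Delta)$, and the constant $-\kappa M\Delta^2$. The free energy of an oscillator has the derivative $\varepsilon/2$ with respect to $\ln\omega^2$, so that the two bounds agree to first order. For $M\to\infty$ we obtain
\begin{equation}
(F-F_0)/M=\kappa\Delta^2\,[1+O(\kappa)].
\end{equation}
For small $\hbar$, $\Delta^2\simeq\beta^2\hbar^4(\omega_1^2-\omega_2^2)^2/144$, which is not affine in $\theta$. The specific heat therefore depends on $\kappa$ at order $\kappa\hbar^4$, whereas the classical data do not depend on $\kappa$ at all. This proves (C).

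The effect does not rely on the long range of this interaction. For a single pair of modes with the quartic term $\kappa\,{\rm Re}\,(\omega_1x_1+{\rm i}\omega_2x_2)^4$, Eq.~(\ref{Sigma}) vanishes when $\varepsilon_1=\varepsilon_2$, whereas $F$ changes by $3\kappa\Delta^2$ at first order.

As an independent check of Eq.~(\ref{main}) we consider one oscillator with the third and fourth derivatives $V_3$ and $V_4$. Here $b(s)=1/(s^2+4\omega^2)$. Write $\varepsilon_1'=\hbar\,\partial_\hbar\varepsilon$. Partial fractions, Eq.~(\ref{q}) and $\varepsilon(2\omega)=\varepsilon+\hbar^2\omega^2/4\varepsilon$ give
\begin{equation}
2\theta\sum_{m\ge1}s_m^2G^2=\frac{\varepsilon_1'}{2\omega^2},\qquad
2\theta\sum_{m\ge1}s_m^2G^2b=\frac{1}{\omega^4}\left(\frac{\varepsilon_1'}{6}-\frac{\hbar^2\omega^2}{36\,\varepsilon}\right).
\end{equation}
After the integration over $a$, the $\lambda^2$ coefficient of $F^*-F_{\rm cl}$ is
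\begin{equation}
\left(\frac{V_4}{8\omega^4}-\frac{5V_3^2}{24\omega^6}\right)(\varepsilon^2-\theta^2)+\frac{\hbar^2V_3^2}{72\,\omega^4}.
\end{equation}
The same expression, including the constant, results from the thermal average of the textbook shift of level $k$ \cite{ll},
\[
\frac{\hbar^2V_4}{16\omega^2}\left(k^2+k+\tfrac12\right)-\frac{5\hbar^2V_3^2}{48\omega^4}\left(k^2+k+\tfrac{11}{30}\right),
\]
after subtraction of its classical limit.

This example also shows the size of the improvement. Let $V_3=0$ and $\eta=\lambda^2V_4/8\omega^4$. The anharmonic part of $F$ is then $\eta\varepsilon^2$, of which the $\Gamma$ term supplies $\eta q^2$, and the classical line shifts by the fraction $2\eta\theta$. Table~\ref{tab} lists the anharmonic specific heat predicted by each formula. For $\beta\hbar\omega\ge2$, every listed value based on $g$ alone is off by at least 14\%, and at $\beta\hbar\omega=8$ one of them has the wrong sign.

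\begin{table}[h]
\caption{Term of order $\lambda^2$ in the specific heat of a quartic oscillator, in units of its classical value $-2\eta\theta$. Here $p=u\coth u$, and the numbers are values of the closed expressions.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llrrrr}
Formula & Expression & $\beta\hbar\omega=1$ & 2 & 4 & 8\\ \hline
Eq.~(\ref{CH}) & $2c(p-1)$ & 0.15 & 0.45 & 0.65 & 0.13\\
Eq.~(\ref{CB}) & $1+2c(p-1)$ & 1.15 & 1.45 & 1.65 & 1.13\\
Eq.~(\ref{main}) without $\Gamma$ & $2cp-1$ & 0.99 & 0.90 & 0.26 & $-0.83$\\
Eq.~(\ref{main}), and exact & $c^2+2cp(p-1)$ & 1.01 & 1.12 & 1.45 & 0.52\\
\end{tabular}
\end{ruledtabular}
\end{table}

This is the relevant range for silica. Its DOS extends to about 40~THz, where $\beta\hbar\omega$ runs from 1.3 at 1450~K to 9.6 at 200~K. In Ref.~\cite{hkb} the remaining discrepancy, at most 4\% of the Dulong--Petit value, was ascribed to the BKS potential, because it persisted when $g$ was taken from other temperatures. That test probes only the first term of Eq.~(\ref{single}). The other three terms are of the same order in $\lambda$, and their evaluation is needed to separate the error of the potential from that of the harmonic approximation.

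Finally we comment on the numerical effort. Equation (\ref{stein}) holds for any fixed symmetric matrices $\mathsf A$ and $\mathsf D$, and $\Tr\dot J$ does not fluctuate in a harmonic system. Errors in these matrices thus affect only a term that is already of order $\lambda^2$. Each factor of the covariance in Eq.~(\ref{Gamma}) fluctuates on the scale $\sqrt n$, and the signal is of order $n\lambda^2$. We therefore expect the number of segments for a given relative accuracy to scale as $\lambda^{-4}$ and not to grow with $n$. This estimate has not been tested.

\section{Conclusions}
\label{concl}

We have shown that the effective DOS of a classical simulation does not determine the leading anharmonic contribution to the quantum specific heat, however it is processed. That contribution depends on how the energy at one frequency alters the spectrum at another. This dependence is measured by $\Gamma(\omega,\omega')$, an equilibrium correlation function of the same velocities.

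With $\Gamma$ included, Eq.~(\ref{main}) is exact for harmonic systems and in the classical limit. It is also exact at the leading anharmonic order down to zero temperature, and through order $\hbar^4$ for any smooth potential. Equation (\ref{single}) gives the leading anharmonic specific heat at all temperatures from one run.

These are statements about expansion coefficients, and we have not bounded the remainder for a given material. Tunneling, structural relaxation and the low-temperature discrepancy found in Ref.~\cite{hkb} lie outside our treatment. The numerical value of the new terms for silica remains to be determined.

\end{document}
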